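\documentclass[12pt,reqno]{amsart}

\usepackage[text={440pt,575pt},headheight=9pt,centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,ruled]{algorithm2e}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}
\newtheorem{example}[prop]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fn}{\mathfrak{n}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}

\title{Deciding toricness with a single derivation}
\author{Claude}
\date{Autonomous unpublished manuscript}

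\begin{document}

\begin{abstract}
  An algorithm of Kahle and Vill decides whether an ideal in a complex
  polynomial ring is toric in suitable linear coordinates, and finds
  such coordinates.  We give a short proof of its termination and
  correctness that avoids the structure theory of algebraic groups.
  The dense torus orbit is replaced by one derivation with distinct
  eigenvalues on a finite-dimensional piece of the coordinate ring.
  The proof also shows that a Gaussian graphical model on any number
  of vertices can be made toric only if it is toric already.
\end{abstract}

\maketitle

\section{Introduction}

Let $A=\C[x_1,\dots,x_n]$.  A polynomial $x^u-\lambda x^v$ with
$\lambda\in\C$ is called a \emph{binomial}, and it is \emph{unital} if
$\lambda\in\{0,1\}$.  Prime ideals with unital binomial generators are
called \emph{toric}.  In fixed coordinates, one reduced Gr\"obner
basis tells whether an ideal has binomial
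generators~\cite[Corollary~1.2]{ES}.  But the property depends on the
coordinates, and many ideals from algebraic statistics show it only
after a linear transformation.  One therefore wants to find such a
transformation or to certify that there is none.

Katth\"an, Micha{\l}ek, and Miller~\cite{KMM} showed that this problem
is decidable, using comprehensive Gr\"obner bases.  Maraj and
Pal~\cite{MP} obtained an obstruction from the Lie algebra $\g$ of
linear symmetries of the ideal.  Kahle and Vill~\cite{KV} then gave a
practical algorithm, which diagonalizes the semisimple part of a
Cartan subalgebra of~$\g$.  Their proof rests on the conjugacy of
maximal tori, the structure of Cartan subgroups, the correspondence
between Cartan subgroups and Cartan subalgebras, and the description
of toric ideals by dense orbits.  Recently Biaggi, Draisma, Gesmundo,
Maraj, and Mi\v{s}inov\'a~\cite{BDGMM} gave a Monte Carlo variant for
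parametrized varieties, again by way of maximal tori and Cartan
subgroups.

We prove the theorem of Kahle and Vill, for their algorithm as it
stands, without any of these results.  Suppose that $I$ is generated
in degree at most~$d$, and call an element of $\g$ \emph{separating}
if it has distinct eigenvalues on $A_{\le d}/I_{\le d}$.  A prime
binomial ideal has a separating element, obtained by giving generic
weights to the variables.  Conversely, if a separating element is
diagonal, then monomials of equal weight are proportional modulo~$I$,
so $I$ is binomial.  Finally, being separating is the non-vanishing of
one polynomial, a discriminant.  Hence, if there is one separating
element, almost all elements are separating, and the algorithm cannot
miss them.  The only tools are Jordan decomposition, the freeness of
finitely generated torsion-free abelian groups, and the inverse
function theorem.

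Several ingredients have a history.  The link between binomials and
gradings with pieces of dimension at most one is familiar
from~\cite{ES} and from $\mathcal{A}$-graded
algebras~\cite[Chapter~10]{St}.  The derivative in
Lemma~\ref{lem:meet} is the first step of Chevalley's
proof~\cite{Ch} that Cartan subalgebras are conjugate, and
Lemma~\ref{lem:cartan} is classical, see~\cite[Chapter~III]{Se} for
its first part.  Random elements with distinct eigenvalues in a
symmetry Lie algebra are used in~\cite{KNST} to test equivalence to a
specific polynomial.  Our contribution is to express toricness through
the spectrum of one operator on $A_{\le d}/I_{\le d}$, so that tori
never have to be constructed or compared.

Section~\ref{sec:lie} contains the lemmas, and Section~\ref{sec:algo}
the algorithm and its proof.  In Section~\ref{sec:short} we derive
some shortcuts.  Affine-linear coordinate changes are treated in
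Section~\ref{sec:nonhomog}.  In Section~\ref{sec:gauss} we extend to
all graphs what was computed in~\cite{KV} for Gaussian graphical
models of small graphs.

\section{Lie algebras and eigenvalues}
\label{sec:lie}

Let $V\subseteq A$ be the space of linear forms.  By
\emph{coordinates} we mean a basis $y=(y_1,\dots,y_n)$ of~$V$, and an
ideal is \emph{binomial in $y$} if it is generated by binomials in
the~$y_i$.  The automorphism $y_i\mapsto x_i$ then maps it to a
binomial ideal.  Fix an ideal $I\subseteq A$, homogeneous or not, and
an integer $d\ge1$ such that $I_{\le d}=I\cap A_{\le d}$
generates~$I$.  Put
\[
  Q=A_{\le d}/I_{\le d}.
\]

Each $X\in\End(V)$ extends uniquely to a derivation of~$A$, compatibly
with commutators.  If $X$ is diagonal in $y$, say $Xy_i=w_iy_i$, then
every monomial is an eigenvector:
\begin{equation}\label{eq:mon}
  Xy^u=(w\cdot u)\,y^u .
\end{equation}
Each $g\in\GL(V)$ extends to an automorphism of~$A$, and on
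$A_{\le d}$ the automorphism $e^X$ is the exponential of the
derivation~$X$.  So the group $G=\{g: g(I)=I\}$ has the Lie algebra
\[
  \g=\{X\in\End(V): X(I_{\le d})\subseteq I_{\le d}\},
\]
and both act on~$Q$.  By the Leibniz rule, $X\in\g$ if and only if $X$
maps a set of generators of $I$ into~$I$.

Let $X=X_s+X_n$ be the Jordan decomposition of $X\in\g$ on~$V$.  On
$A_{\le d}$ the two summands commute, $X_s$ is diagonalizable
by~\eqref{eq:mon}, and $X_n$ is nilpotent by the Leibniz rule.  This
is therefore also the Jordan decomposition on $A_{\le d}$, where $X_s$
acts as a polynomial in~$X$.  It follows that \emph{$X_s$ lies in $\g$
and has the same characteristic polynomial on $Q$ as~$X$}.  Similarly,
$\ad X_s$ is the semisimple part of the map $\ad X=[X,\,\cdot\,]$
on~$\g$.  Thus the generalized kernel
\[
  \fc_X=\ker(\ad X)^{\dim\g}
\]
is the centralizer of $X_s$ in~$\g$.  It is a subalgebra
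containing~$X$, and $\ad X$ is invertible on $\g/\fc_X$.

\subsection{Separating elements}

The correctness of the algorithm rests on three lemmas about the
following notion.

\begin{dfn}
  An element of $\g$ is \emph{separating} if it has $\dim Q$ distinct
  eigenvalues on~$Q$.
\end{dfn}

\begin{lem}\label{lem:exist}
  If $I$ is prime and binomial in some coordinates~$y$, then $\g$
  contains a separating element.
\end{lem}

\begin{proof}
  Let $K$ be the fraction field of $A/I$.  The group $K^*/\C^*$ is
  torsion-free because $\C$ is algebraically closed.  So the classes
  of the $y_i\notin I$ generate a subgroup $\Gamma\cong\Z^r$, and
  there is an injective homomorphism $w\colon\Gamma\to(\C,+)$.  Put
  $Xy_i=w(y_i)y_i$ if $y_i\notin I$, and $Xy_i=0$ otherwise.
  By~\eqref{eq:mon}, a monomial $m\notin I$ has eigenvalue~$w(m)$.
  Hence two monomials outside $I$ have the same eigenvalue if and only
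  if they are proportional modulo~$I$.

  A binomial in $I$ is therefore an eigenvector or a combination of
  monomials in~$I$.  In both cases $X$ maps it into~$I$, so $X\in\g$.
  The members of a monomial basis of $Q$ are pairwise non-proportional
  modulo~$I$, so their eigenvalues are distinct.
\end{proof}

\begin{lem}\label{lem:binom}
  If a separating element is diagonal in the coordinates~$y$, then $I$
  is binomial in~$y$.
\end{lem}

\begin{proof}
  Choose a basis $B$ of $Q$ consisting of monomials in~$y$.  These are
  eigenvectors with distinct eigenvalues, so every eigenvector in $Q$
  is a multiple of one of them.  Hence each monomial $m\in A_{\le d}$
  lies in $I$ or satisfies $m-\lambda b\in I$ for some $b\in B$ and
  $\lambda\in\C$.  Modulo these binomials, every $f\in A_{\le d}$
  reduces to a combination of~$B$, which is zero if $f\in I$.  So they
  span~$I_{\le d}$.
\end{proof}

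\begin{lem}\label{lem:meet}
  If $\g$ contains a separating element, then so does $\fc_X$ for
  every $X\in\g$.
\end{lem}

\begin{proof}
  The separating elements are those where the discriminant of the
  characteristic polynomial on $Q$ is nonzero, so they are dense
  in~$\g$.  The map
  \[
    \g\times\fc_X\to\g,\qquad (Z,Y)\mapsto e^{Z}Ye^{-Z},
  \]
  has derivative $(Z,Y)\mapsto[Z,X]+Y$ at the point $(0,X)$.  This is
  surjective, since $\ad X$ is invertible on $\g/\fc_X$.  By the
  inverse function theorem the image contains a neighborhood of~$X$,
  and hence a separating element $e^ZYe^{-Z}$.  The element
  $Y\in\fc_X$ has the same eigenvalues on~$Q$.
\end{proof}

\subsection{Cartan subalgebras}

A subalgebra $\fc\subseteq\g$ is a \emph{Cartan subalgebra} if it is
its own normalizer and $\ad Y$ is nilpotent on $\fc$ for all
$Y\in\fc$.  Two classical facts ensure that the steps of the algorithm
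can be carried out.  We include their proofs.

\begin{lem}\label{lem:cartan}\leavevmode
  \begin{enumerate}
  \item There is a nonzero polynomial $P$ on $\g$, of degree at most
    $\dim\g$, such that $\fc_X$ is a Cartan subalgebra whenever
    $P(X)\neq0$.
  \item In a Cartan subalgebra $\fc$, the diagonalizable elements form
    a central, simultaneously diagonalizable subspace~$\ft$.  The map
    $Y\mapsto Y_s$ is a linear projection of $\fc$ onto~$\ft$.  Thus
    $\fc=\ft\oplus\fn$, where $\fn$ consists of the nilpotent
    elements.
  \end{enumerate}
\end{lem}

\begin{proof}
  (1) Let $r$ be the minimum of $\dim\fc_X$ over $X\in\g$, and let
  $P(X)$ be the coefficient of $t^r$ in $\det(t-\ad X)$.  Then
  $P(X)\ne0$ exactly when $\fc=\fc_X$ has dimension~$r$.  Fix such
  an~$X$.  If $Z$ normalizes $\fc$, then $[X,Z]\in\fc$, and so
  $Z\in\fc$.  For $Y\in\fc$ near $X$, the map $\ad Y$ is still
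  invertible on $\g/\fc$.  This gives $\fc_Y\subseteq\fc$, and
  equality holds by minimality.  The polynomial condition
  $(\ad Y)^{\dim\g}\fc=0$ thus holds for all $Y\in\fc$ near~$X$, and
  hence for all $Y\in\fc$.

  (2) For $Y\in\fc$, the map $\ad Y$ is nilpotent on~$\fc$, so its
  semisimple part $\ad Y_s$ vanishes there.  Hence $Y_s$ commutes
  with~$\fc$, and it lies in $\fc$ because $\fc$ is its own
  normalizer.  In particular, the diagonalizable elements of $\fc$ are
  central, so they form a simultaneously diagonalizable
  subspace~$\ft$.  Each joint eigenspace $U\subseteq V$ of $\ft$ is
  stable under~$Y$, and $Y_s$ acts on it by the scalar
  $\tr(Y|_U)/\dim U$.  This is linear in~$Y$.
\end{proof}

\section{The algorithm}
\label{sec:algo}

Algorithm~\ref{alg} is \cite[Algorithm~1]{KV} in our notation.  In
Step~2, the coefficients of $X$ in a basis of $\g$ are drawn
independently, either from a distribution with a density or uniformly
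from a fixed set of more than $\dim\g$ numbers.

\begin{algorithm}
\caption{The toricness test of Kahle and Vill}
\label{alg}
\KwIn{Generators of an ideal $I\subseteq A$.}
\KwOut{Coordinates in which $I$ is binomial, if $I$ is prime and such
  coordinates exist, and \texttt{False} otherwise.}
Find a basis of $\g$.\\
Draw a random $X\in\g$ and put $\fc=\fc_X$.\\
Repeat Step 2 until $\fc$ is a Cartan subalgebra.\\
Find the summands of $\fc=\ft\oplus\fn$.\\
Find a basis $y$ of $V$ consisting of common eigenvectors of $\ft$.\\
If $I$ is not binomial in $y$, output \texttt{False} and stop.\\
If $I$ is not prime, output \texttt{False} and stop.\\
Output $y$.
\end{algorithm}

\begin{thm}[Kahle--Vill]\label{thm:main}
  Algorithm~\ref{alg} terminates with probability one.  Its output is
  correct for every outcome of Step~2 and every choice of basis in
  Step~5.  In particular, it decides whether $I$ is toric after a
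  linear change of coordinates.
\end{thm}

\begin{proof}[Proof of termination]
  The polynomial $P$ of Lemma~\ref{lem:cartan}(1) is nonzero and has
  degree at most $\dim\g$.  So each pass through Step~2 gives a Cartan
  subalgebra with the same positive probability, and the loop ends
  almost surely.  Steps~4 and~5 are possible by
  Lemma~\ref{lem:cartan}(2).  Each step is a finite computation, as
  recalled in Section~\ref{sec:steps}.
\end{proof}

\begin{proof}[Proof of correctness]
  If coordinates are returned, Steps~6 and~7 have verified them.
  Conversely, let $I$ be prime and binomial in some coordinates.  By
  Lemmas~\ref{lem:exist} and~\ref{lem:meet}, $\fc$ contains a
  separating element~$Y$.  Then $Y_s$ is separating too.  It lies
  in~$\ft$, so it is diagonal in the basis $y$ from Step~5.  By
  Lemma~\ref{lem:binom}, $I$ is binomial in~$y$, and $y$ is returned.

  For the last assertion we recall why a rescaling of the returned
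  coordinates makes $I$ toric.  Lift a basis of the free group
  $\Gamma$ from Lemma~\ref{lem:exist} to~$K^*$, and rescale each
  $y_i\notin I$ into the subgroup generated by these lifts.  Monomials
  outside $I$ that are proportional modulo $I$ are now equal
  modulo~$I$.  So every binomial in $I$ is unital or a combination of
  monomials in~$I$.
\end{proof}

\subsection{The individual steps}
\label{sec:steps}

The subroutines are the standard ones used in~\cite{KV}.  We assume
exact arithmetic, including roots of univariate polynomials.

Step~1 is a linear system once $I_{\le d}$ is known.  For
homogeneous~$I$, this space is spanned by monomial multiples of the
generators.  In general it is read off from a Gr\"obner basis for a
degree order.  The test in Step~3 asks for the polynomial identity
$(\ad Y)^{\dim\g}\fc=0$ in $Y\in\fc$, since $\fc_X$ is always its own
normalizer.  In practice one checks it on the lower central series.
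Step~4 is the Jordan decomposition of a basis of~$\fc$.  Step~5 splits
$V$ successively into eigenspaces for the members of a basis of~$\ft$.

Steps~6 and~7 use two facts about fixed coordinates.  First, an ideal
is binomial if and only if its reduced Gr\"obner basis consists of
binomials \cite[Corollary~1.2]{ES}.  Second, a proper binomial ideal
that contains no variable is prime if and only if all variables are
nonzerodivisors modulo it and the exponent differences $u-v$ of its
generators $y^u-\lambda y^v$ span a saturated sublattice of $\Z^n$
\cite[Theorem~2.1]{ES}.  Variables that lie in $I$ are set to zero
beforehand.  The Smith normal form of the vectors $u-v$ tests
saturation, and it also solves the equations $t^{u-v}=\lambda$ for the
rescaling factors~$t_i$.

\section{Shortcuts and examples}
\label{sec:short}

Lemmas~\ref{lem:exist} and~\ref{lem:binom} alone give a criterion in
which no Cartan subalgebra occurs.

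\begin{cor}
  A prime ideal is toric after a linear change of coordinates if and
  only if $\g$ contains a separating element.  In this case a generic
  $X\in\g$ is separating, and $I$ is binomial in every eigenbasis
  of~$X_s$.\qed
\end{cor}

So the Cartan subalgebra is needed only to turn an answer that is
correct with probability one into a certified answer.  Another
certificate is a single symmetry with distinct eigenvalues on~$V$.  If
one is known, even $\g$ need not be computed.

\begin{cor}\label{cor:one}
  Let $X\in\g$ have $n$ distinct eigenvalues on~$V$, with
  eigenbasis~$y$.  Then $I$ is toric after a linear change of
  coordinates if and only if it is prime and binomial in~$y$.
\end{cor}

\begin{proof}
  The elements of $\fc_X$ commute with $X=X_s$, so they are diagonal
  in~$y$.  If $I$ can be made toric, one of them is separating by
  Lemmas~\ref{lem:exist} and~\ref{lem:meet}, and Lemma~\ref{lem:binom}
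  applies.  The converse is the rescaling above.
\end{proof}

\begin{example}
  Let $I$ be generated by $q=x_1^2+\dots+x_n^2$ with $n\ge3$.  The
  derivation
  $\sum_{k\le n/2}k\,(x_{2k-1}\partial_{2k}-x_{2k}\partial_{2k-1})$
  kills $q$ and has distinct eigenvalues on~$V$.  Its eigenvectors are
  $x_{2k-1}\pm ix_{2k}$, together with $x_n$ if $n$ is odd.  In these
  coordinates $q$ has $\lceil n/2\rceil$ terms.  Hence $I$ can be made
  toric exactly when $n\le4$.
\end{example}

\section{Non-homogeneous ideals}
\label{sec:nonhomog}

Homogeneity was never used, so Theorem~\ref{thm:main} covers linear
coordinate changes for all ideals.  To allow translations as well, let
$W=A_{\le1}$, and call $y$ coordinates if $1,y_1,\dots,y_n$ is a basis
of~$W$.  Replace $\End(V)$ by the endomorphisms of $W$ that kill~$1$,
and $\GL(V)$ by the automorphisms of $W$ that fix~$1$.  These again
extend to derivations and automorphisms of $A$ that
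preserve~$A_{\le d}$.  The Jordan parts of a map that kills $1$ also
kill~$1$.  In Step~5 we complete $1$ to a basis of $W$ consisting of
common eigenvectors of~$\ft$.  With $W$ in place of~$V$, all proofs in
Sections~\ref{sec:lie} and~\ref{sec:algo} remain valid word for word.
Thus Theorem~\ref{thm:main} also holds for affine-linear coordinate
changes.

\begin{rem}
  In \cite[Section~5]{KV} one homogenizes $I$ with a variable $x_0$
  and keeps those elements of the resulting Lie algebra that have
  $x_0$ as an eigenvector.  Setting $x_0=1$ identifies this subalgebra
  with the direct sum of our $\g$ and the scalar matrices.  The
  scalars lie in every $\fc_X$ and do not affect eigenvectors, so the
  two procedures agree.
\end{rem}

\section{Application to Gaussian graphical models}
\label{sec:gauss}

Let $H$ be an undirected graph on $\{1,\dots,p\}$.  Its Gaussian
graphical model $\mathcal{M}(H)$ is the set of real positive definite
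matrices $\Sigma=(\sigma_{ij})$ with $(\Sigma^{-1})_{ij}=0$ whenever
$i\neq j$ are not adjacent.  Let $I_H\subseteq\C[\sigma_{ij}:i\le j]$
be its vanishing ideal.  One calls $H$ a \emph{block graph} if all its
maximal $2$-connected subgraphs are complete.  For block graphs, Misra
and Sullivant~\cite{MS} proved that the prime ideal $I_H$ is generated
by entries and $2\times2$-minors of~$\Sigma$, so it is toric.

Kahle and Vill ask which of the ideals $I_H$ can be made toric.  They
find by computation that a coordinate change never helps for $p\le5$,
nor for the conditional independence ideals with $p=6$.  On this
evidence the following equivalence is stated in the introduction
of~\cite{BDGMM}.  Corollary~\ref{cor:one} proves it for all~$p$.  The
new point is the passage from arbitrary coordinates to
the~$\sigma_{ij}$.  For the fixed coordinates see also~\cite{MS,BDM}.

\begin{prop}\label{prop:gauss}
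  The ideal $I_H$ is toric after a linear change of coordinates if and
  only if $H$ is a block graph.  In that case it is already toric.
\end{prop}

\begin{proof}
  Suppose that $I_H$ can be made toric.  The model is stable under
  $\Sigma\mapsto D\Sigma D$ for positive diagonal matrices~$D$.
  Taking $D_{ii}=e^{2^it}$ and differentiating at $t=0$ shows that the
  derivation $\sigma_{ij}\mapsto(2^i+2^j)\sigma_{ij}$ lies in~$\g$.
  The numbers $2^i+2^j$ with $i\le j$ are distinct, so $I_H$ is
  binomial in the $\sigma_{ij}$ by Corollary~\ref{cor:one}.

  Given two zeros $a,b$ of $I_H$, let $c$ arise from $a$ by setting to
  zero all entries at which $b$ vanishes.  A monomial $m$ has
  $m(c)=m(a)$ if $m(b)\neq0$, and $m(c)=0$ otherwise.  If
  $m-\lambda m'\in I_H$ with $\lambda\ne0$, then $m(b)$ and $m'(b)$
  vanish together.  So every binomial in $I_H$ vanishes at~$c$, and
  $c$ is a zero of~$I_H$.

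  For a spanning subgraph of $H$ with adjacency matrix $N$ and small
  $\varepsilon>0$, the matrix
  $(1-\varepsilon N)^{-1}=\sum_\ell\varepsilon^\ell N^\ell$ lies in
  $\mathcal{M}(H)$.  Its nonzero entries are at the pairs of vertices
  that are connected in the subgraph.  If $H$ is not a block graph,
  then some $2$-connected induced subgraph contains an induced path
  $i,k,j$.  Let $a$ be the matrix for the two edges of this path, and
  $b$ the matrix for $H$ without the edges at~$k$.  Then
  $b_{ik}=b_{jk}=0$ and $b_{ij}\ne0$.  Hence $c$ is a direct sum of
  principal submatrices of~$a$, so it is invertible, and its only
  nonzero off-diagonal entries are $c_{ij}=c_{ji}$.  This gives
  $(c^{-1})_{ij}\ne0$.  But $i$ and $j$ are not adjacent, so the
  $(i,j)$-cofactor of $\Sigma$ lies in $I_H$, a contradiction.  Thus
  $H$ is a block graph.  The remaining assertions are the theorem
  of~\cite{MS} quoted above.
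\end{proof}

The conditional independence ideal of $H$ has $I_H$ among its minimal
primes, see \cite[Section~6]{KV}.  If it can be made toric, then it is
prime and hence equal to~$I_H$.  By Proposition~\ref{prop:gauss} it is
then toric already, for any number of vertices.

\end{document}
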